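# Generalized Fractal Kinetics from a Frozen Energy Landscape (Application to Recombination and Target Reactions)

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the $(n,\alpha)$ kinetic function of Brouers and Sotolongo-Costa is the exact scaling law of a microscopic reaction. Particles hop by Arrhenius activation on a lattice of dimension $d\ge3$ whose frozen trap energies have an exponential tail of width $E_0$. They recombine on contact and attack an immobile substrate. No form is assumed for the macroscopic rate coefficient or its distribution.

In the dilute limit the substrate follows the $(n,\alpha)$ law. The exponent is $\alpha=k_BT/E_0<1$, the number $n-1$ is a ratio of two capacities, and the characteristic time is explicit. Every order $n>1$ occurs. The mobile species follows the $(2,\alpha)$ law, with a relative error that vanishes both at low concentration and at long times.

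As applications we obtain the exact decay amplitude of recombination among quenched traps, which differs from the mean-field and continuous-time random walk values. We also derive the gamma distribution that earlier treatments postulate.

## Introduction

Reactions in disordered media often start as a power of time and end in an algebraic tail. Brouers and Sotolongo-Costa [1] collected these behaviors in one function,

$$c(t)=c(0)\big[1+(n-1)(t/\tau_{n,\alpha})^{\alpha}\big]^{-1/(n-1)}.\tag{1}$$

They obtained it by averaging exponential decays over Lévy and gamma distributions, chosen to match the tails that an exponential energy landscape produces. Weron and collaborators [2] reach the same function from a negative binomial number of relaxation channels. In both approaches the shape of (1) enters through a statistical hypothesis, and $n$ is left to be fitted.

A second line of work starts from moving particles. Kopelman [3] and Blumen, Klafter and Zumofen [4] related the rate coefficient to the growth of the number of distinct sites visited. The work closest to ours is that of Sokolov, Yuste, Ruiz-Lorenzo and Lindenberg [5]. They solved recombination among quenched traps in the mean-field approximation, found a $t^{-\alpha}$ decay, and supported it by simulations. It is also known that rate equations give a non-integer decay exponent for a test species consumed by a recombining reagent [6]. Targets attacked by subdiffusive particles with a prescribed decay were studied in [7]. Together these works suggest the form (1), but they do not establish it on a disordered lattice.

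Rigorous density asymptotics for coalescing walks go back to Bramson and Griffeath [8], and were extended by van den Berg and Kesten [9] and by Hermon, Li, Yao and Zhang [10]. These theorems concern translation-invariant or symmetric jump rates, with no trapping. For Bouchaud's trap model [11], scaling limits are known for one particle [12] and for particles with exclusion [13]. We know of no such theorem with a reaction in $d\ge3$.

Our aim is to derive (1), with all its parameters, from the hopping dynamics in a frozen landscape. Section 1 states the result, Sections 2–4 prove it, and Section 5 applies it.

## 1. The $(n,\alpha)$ kinetic equation on a lattice of traps

Each site $x\in\mathbb Z^d$, $d\ge3$, carries a trap of depth $E_x\ge0$. The depths are independent, identically distributed and fixed in time. We assume only that $P(E>\varepsilon)\sim p\,e^{-\varepsilon/E_0}$ for large $\varepsilon$. In units of the inverse attempt frequency, the mean residence time is $\tau_x=\exp(E_x/k_BT)\ge1$, so that

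$$P(\tau>u)\sim p\,u^{-\alpha},\qquad \alpha=k_BT/E_0 .\tag{2}$$

We work in the glassy range $0<\alpha<1$.

The reactions are $B+B\to B$ and $A+B\to B$. Initially each site holds a particle $B$ with probability $b\in(0,1]$, independently. A particle at $x$ jumps at rate $1/\tau_x$ to a uniformly chosen neighbor and merges with any particle found there.

An immobile molecule $A$ is described by a reactivity $q:\mathbb Z^d\to[0,1]$, finitely supported and not identically zero. A jump onto $z$ is *reactive* with probability $q(z)$, and the first reactive jump destroys $A$. The molecule does not affect the particles $B$.

Let $c_B(t)$ be the probability that a given site is occupied, and $c_A(t)$ the probability that $A$ survives. Both are averaged over the landscape. By the ergodic theorem they are also the spatial averages in almost every single landscape.

Let $S_i$ be the discrete simple random walk, $\gamma$ its probability of never returning to its starting point, and $G$ its Green function. Define

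$$\mathrm{Cap}(q)=\sum_z q(z)\,E_z\prod_{i\ge1}\big(1-q(S_i)\big),\qquad \mu=\frac{\mathrm{Cap}(q)}{\gamma},\qquad \kappa=\frac{\gamma^{\alpha}}{p\,\Gamma(1+\alpha)^2\,\Gamma(1-\alpha)}.\tag{3}$$

**Theorem.** *Whenever $b^{-1}+t\to\infty$,*

$$c_B(t)=\big(1+o(1)\big)\,\frac{b}{1+\kappa b\,t^{\alpha}},\tag{4}$$

$$c_A(t)=\big(1+\kappa b\,t^{\alpha}\big)^{-\mu}+o(1).\tag{5}$$

Thus the errors vanish as $b\to0$ uniformly in $t$, and as $t\to\infty$ uniformly in $b$. Equation (5) is the function (1) with

$$\alpha=\frac{k_BT}{E_0},\qquad n=1+\frac{\gamma}{\mathrm{Cap}(q)},\qquad \tau_{n,\alpha}=(\mu\kappa b)^{-1/\alpha}.\tag{6}$$

The familiar special cases correspond to particular targets.

a. If $q=1$ at one site and $0$ elsewhere, then $\mathrm{Cap}(q)=\gamma$ and $n=2$.

b. If that site has reactivity $q_0<1$, summing over the geometric number of returns gives $n=2+\gamma(1-q_0)/q_0$. This covers every $n>2$.

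c. If $q=1$ on a finite set, $\mathrm{Cap}(q)$ is the usual capacity of that set. For large boxes $n\to1$, and (1) tends to a stretched exponential.

Since $\mathrm{Cap}(q)$ is continuous in $q$, every pair $n>1$, $0<\alpha<1$ is realized.

## 2. Arrhenius law and the dominance of deep traps

In Sections 2 and 3 we let $t\to\infty$ and put

$$L=t^\alpha,\qquad b=1-e^{-\beta},\qquad \beta L\to a\in(0,\infty).$$

Constants $C,c$ may depend on the model and on $a$, but not on $t$.

It is convenient to label the particles. Place a Poisson number of them, with mean $\beta$, on each site. Give each one a walk $(S_i)$, unit exponential variables $(e_i)$ and uniform variables $(U_i)$, all independent and independent of the landscape. Its $m$-th jump occurs at time

$$\sigma_m=\sum_{i<m}\tau_{S_i}e_i ,$$

and its $i$-th jump is reactive if $U_i\le q(S_i)$.

At time $0$ one particle, chosen at random, is kept on each occupied site. Afterwards, a particle that lands on an occupied site *removes the resident*. Holding times are exponential, so the unlabelled process is that of Section 1.

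A *tagged* particle is an extra one started at the origin. By the Mecke formula for Poisson processes, the density of particles with a given property is $\beta$ times the probability that the tagged particle has it.

Let $R_m$ be the number of distinct sites among $S_0,\dots,S_{m-1}$. Let $N$ be the number of jumps of a trajectory up to time $t$, ignoring removal.

**Lemma 1.** *For every $h>0$, $E R_m^{-h}\le C_hm^{-h}$ and $P(N\ge m)\le C_h(L/m)^{h}$.*

*Proof.* Let $\ell_x$ count the visits to $x$ among these $m$ positions. Hölder's inequality applied to $m=\sum_x\ell_x$ gives

$$R_m^{-h}\le m^{-h-1}\sum_x\ell_x^{h+1}.$$

At most $m$ sites are visited, and the number of visits to each is dominated by a geometric variable. The last sum therefore has mean at most $C_hm$.

If $N\ge m$, the first holding time at each of the $R_m$ sites is at most $t$. Given the walk, these times are independent, and by (2) each exceeds $t$ with probability at least $c/L$. Hence $P(N\ge m)\le Ee^{-cR_m/L}\le C_h(L/m)^h$. ∎

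For a set $D$ of sites, call *$D$-process* the system in which mergers take place only on $D$. We use $D=\mathbb Z^d$ and the set of *deep* sites $\{x:\tau_x>\delta t\}$. The remaining sites are *shallow*.

**Lemma 2.** *Modify a $D$-process by deleting further particles, according to a translation-invariant rule that uses neither the future nor the $U_i$. Suppose the tagged particle is deleted by time $t$ with probability at most $w$. Then $c_B(t)/\beta$ changes by at most $w$, and $c_A(t)$ by at most $C\sqrt w$.*

*Proof.* Let each deleted particle continue along its trajectory as a second-class particle. When particles of different classes meet on $D$, discard the second-class one. When two second-class particles meet there, discard one of them.

The first class is then the modified process. By the Markov property, the two classes together have the law of the unmodified one. The second class has density at most $\beta w$.

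By translation invariance, the expected number of second-class jumps into $\operatorname{supp}q$ is at most

$$|\operatorname{supp}q|\;\beta\,E[N;\text{deleted}]\le C\beta\,(EN^2)^{1/2}\sqrt w .$$

Lemma 1 gives $EN^2\le CL^2$, which proves the second claim. ∎

Fix $K\ge1$ and put $M=\lceil KL\rceil$. *Truncation* means deleting each particle as it starts its $M$-th jump.

**Lemma 3.** *Let $\eta=\alpha(1-\alpha)$. In the truncated process with $D=\mathbb Z^d$, the tagged particle is removed at a shallow site with probability at most $\beta+CK^\alpha\delta^{\eta}$, where $C$ does not depend on $K$ or $\delta$.*

*Proof.* The term $\beta$ accounts for time $0$. Any later removal requires that the $i$-th jump of another particle land on $z=S_k$ during the tagged particle's holding time $\tau_ze_k$. Here $1\le i<M$, $0\le k<M$ and $\tau_z\le\delta t$.

Given $i$, $k$ and the increments of the two walks, exactly one starting point of the other particle makes it land on $z$. The probability is thus at most

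$$\beta\sum_{i,k}P\big(0\le\sigma'_i-\sigma_k<\tau_ze_k,\ \tau_z\le\delta t\big),$$

where the prime refers to the other particle.

Put $m=\max(i,k)$ and consider the first $m$ positions of a walk that has this index. They contain at least $R_m/2$ distinct sites other than $z$. Let $Y$ be the largest $\tau$ among those sites.

The difference $\sigma'_i-\sigma_k$ contains a term $\pm Ye$, with $e$ exponential and independent of everything else. Given the walks and the landscape, the probability of the time constraint is therefore at most

$$\min(1,\tau_z/Y)\le(\tau_z/Y)^{\alpha+\eta},$$

where we used $\alpha+\eta\le1$.

Given the walks, $\tau_z$ and $Y$ are independent. By (2),

$$E[\tau^{\alpha+\eta};\tau\le\delta t]\le C(\delta t)^\eta,\qquad P(Y\le y\mid\text{walks})\le e^{-cR_my^{-\alpha}}\quad(y\ge1).$$

The second bound and Lemma 1 give $EY^{-\alpha-\eta}\le CER_m^{-1-\eta/\alpha}\le Cm^{-1-\eta/\alpha}$. At most $2m+1$ pairs $(i,k)$ have maximum $m$, so the sum is bounded by

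$$C\beta(\delta t)^\eta\sum_{m<M}m^{-\eta/\alpha}\le C\beta\,\delta^\eta L^{1-\alpha}M^{\alpha}\le CK^\alpha\delta^\eta .\qquad∎$$

Call *reduced process* the truncated process with mergers at deep sites only, and mark its quantities with a tilde. We apply Lemma 2 three times:

- The truncated true process is the true process with deletions.
- It is also the deep-site process with deletions, if removals at shallow sites are counted as deletions.
- The reduced process is the deep-site process with deletions.

With Lemmas 1 and 3 this gives, for a constant $C$ independent of $K$ and $\delta$,

$$\limsup_{t\to\infty}\Big(\frac{|c_B-\tilde c_B|}{\beta}+|c_A-\tilde c_A|\Big)\le C\big(K^{-2}+K^\alpha\delta^\eta\big)^{1/2}.\tag{7}$$

The right side vanishes when $\delta\to0$ and then $K\to\infty$.

## 3. Probabilistic derivation of the $(n,\alpha)$ kinetic equation

We now show that the encounters which decide the fate of a particle form a tree, as in the method of local weak convergence [14]. The *path* of a particle means $S_0,\dots,S_{M-1}$. In Sections 3.1 and 3.2, constants may depend on the fixed cutoffs.

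### 3.1 One walker

The following laws of large numbers are of a classical type [15].

**Lemma 4.** *For $r\le K$ and $j\ge1$, the following hold in mean as $L\to\infty$.*

*(a) The number of sites first visited before step $rL$, and visited exactly $j$ times in all, is $\big(r\gamma^2(1-\gamma)^{j-1}+o(1)\big)L$. Only $o(L)$ sites are revisited more than $\sqrt L$ steps after their first visit.*

*(b) Count the pairs $(i,z)$, $i<rL$, such that the path translated to have $S_i=z$ makes its first reactive jump at step $i$. Their number is $\big(r\,\mathrm{Cap}(q)+o(1)\big)L$.*

*Proof.* Extend the increments and the $U_i$ to all integer indices. Each count is a sum of indicators. By transience, replacing the finite past and future by infinite ones changes an indicator with probability $o(1)$ when $i$ and $M-i$ are large.

The new indicators are stationary and ergodic. Reversing the past, we find that their means are $\gamma\cdot\gamma(1-\gamma)^{j-1}$ in (a), and $\mathrm{Cap}(q)$ in (b) after summing over $z$. Birkhoff's theorem gives both limits. The statement on late returns follows directly from transience. ∎

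Measure steps in units of $L$ and time in units of $t$. A *limit particle* carries a Poisson set of traps $(r,u)\in[0,K]\times(0,\infty)$ with intensity $\gamma p\alpha u^{-\alpha-1}\,dr\,du$. It passes through them in order of $r$.

It visits each trap $j$ times with probability $\gamma(1-\gamma)^{j-1}$. These visits are consecutive, with independent exponential lengths of mean $u$. Together they form a *stay*, which is exponential with mean $u/\gamma$.

Let $\sigma(r)$ be the total length of the stays before $r$, defined for all $r\ge0$ by extending the Poisson set. This is the stable clock of the one-particle theory [12]:

$$Ee^{-z\sigma(r)}=\exp\Big(-r\gamma p\int_0^\infty\frac{zu}{\gamma+zu}\,\frac{\alpha\,du}{u^{1+\alpha}}\Big)=\exp\big(-rp\gamma^{1-\alpha}\Gamma(1+\alpha)\Gamma(1-\alpha)z^\alpha\big).$$

Integrating over $r$ and inverting the Laplace transform gives

$$\gamma\int_0^\infty P(\sigma(r)\le s)\,dr=\kappa s^\alpha.\tag{8}$$

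### 3.2 The tree of encounters

The *cloud* of a site is the set of particles whose path contains it. The cloud of $A$ is the set of particles whose path contains a reactive jump.

We explore by generations. Generation $0$ is either the tagged particle or the cloud of $A$. The children of a particle $v$ are the other members of the clouds of the deep sites on its path, omitting the site through which $v$ was found.

Each explored particle has a *deadline*. For the tagged particle it is $t$. For a member of the cloud of $A$ it is the time of its first reactive jump. For any other particle it is the time of its first arrival at the site through which it was found.

The *limit tree* is built in the same way from independent limit particles. The cloud of a trap with $u>\delta$ is a Poisson set of points $r'\in[0,K]$ with intensity $a\gamma\,dr'$. Each point carries an independent limit particle, with clock $\sigma'$, which arrives at that trap at time $\sigma'(r')$ and begins a stay there. The cloud of $A$ is the same with intensity $a\,\mathrm{Cap}(q)\,dr'$.

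**Lemma 5.** *Fix $K$, $\delta$ and a number of generations. With probability tending to one, the explored particles form a tree, and they share no deep sites other than those joining a parent to its children. This tree converges in law to the limit tree, jointly with the rescaled deadlines and the rescaled endpoints of all visits to deep sites.*

*Proof.* Fix $\delta'<\delta$ and call a site *marked* if $\tau>\delta't$.

*One path.* Given a path, its sites are marked independently, and $LP(\tau>ut)\to pu^{-\alpha}$. Record for each marked site its rescaled first-visit index, its rescaled $\tau$ and its number of visits. By Lemma 4(a), these converge to the traps with $u>\delta'$ of a limit particle. With probability tending to one, visits to different marked sites do not interlace.

*One cloud.* The cloud of $y$ is Poisson. Its intensity is obtained by taking a free path with weight $\beta$ and translating each of its distinct sites in turn to $y$. By Lemma 4(a), the mean size of the cloud tends to $a\gamma K$.

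Up to $o(1)$ in total variation, a member of the cloud is a free path with $y$ placed uniformly in its range. Its rescaled first-visit index is thus asymptotically uniform on $[0,K]$, and its number of visits to $y$ is geometric. Both are asymptotically independent of the marks on the rest of the path. Lemma 4(b) gives the corresponding statement for the cloud of $A$.

Seen from a fixed index, the past and future of a free path are two simple walks. Hence a member of the cloud of $y$ visits a site $z$ with probability at most $CG(z-y)$. For the cloud of $A$ the same bound holds with a maximum over $y\in\operatorname{supp}q$.

*Absence of loops.* First run the exploration with an independently sampled cloud for each site, adding one path at a time. Reveal only which sites of the path are marked, and the depths of those sites. Let $F$ be the set of sites revealed so far.

We claim inductively that $|F|=O(L)$, that the number of marked sites in $F$ is tight, and that their distances from one another and from $\operatorname{supp}q$ diverge in probability.

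Since $G(z)\to0$ at infinity, the next path in the cloud of $y$ avoids $\operatorname{supp}q$ and all marked sites of $F\setminus\{y\}$, with probability tending to one. It meets $F$ in only $o(L)$ sites, because $\sum_{z\in F}G(z-y)=o(L)$. Likewise, a path in the cloud of $A$ avoids the marked sites of $F$ and meets $F$ in $o(L)$ sites.

The remaining sites of the new path are unrevealed. Their marks therefore have the limit found above, independently of the previous steps. Each is marked with probability $O(1/L)$. For any fixed distance, the chance that a new marked site lies within that distance of another marked site, or of $\operatorname{supp}q$, tends to zero. This closes the induction.

In the true exploration, the cloud of $y$ has two parts. One consists of particles already found that visit $y$. The other is distributed as an independent cloud from which all paths belonging to earlier clouds have been discarded. We have shown that, with probability tending to one, the first part is just the parent and nothing is discarded. The two explorations can therefore be coupled to coincide.

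*Times.* Given what has been revealed, the unmarked $\tau$'s are independent and conditioned to be at most $\delta't$. The mean time that an explored path spends on them is at most

$$M\,E[\tau\mid\tau\le\delta't]\le C\delta'^{\,1-\alpha}t,$$

with $C$ independent of $\delta'$ for large $t$. The tree of explored particles does not depend on $\delta'$. Letting $t\to\infty$ and then $\delta'\to0$ proves the convergence of the times. ∎

### 3.3 Solution on the tree

On the lattice, the stay of a particle at a deep site runs from its first arrival to its last departure. It includes short excursions, which shrink to points in the limit. Limit arrival times of different particles are independent and have continuous laws. So, with probability tending to one, neither a parent nor its child first arrives at their common site during an excursion of the other.

On this event only first arrivals can cause a removal between a parent and its child. Indeed, if their stays overlap, the later first arrival finds the other particle in place. If both are still alive, one of them is removed at that moment.

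Let $I(v)=1$ if $v$ is not removed by a merger before its deadline, and $I(v)=0$ otherwise. Then

$$I(v)=\prod_{v'}\big(1-I(v')\big).\tag{9}$$

The product runs over the children $v'$ that first arrive during the stay of $v$ at their common site and before the deadline of $v$.

Put $I_0=1$, and define $I_{g+1}$ by inserting $I_g$ on the right of (9). The right side is decreasing in each argument, so $I_g\ge I$ for even $g$ and $I_g\le I$ for odd $g$. Each $I_g$ involves finitely many generations, so Lemma 5 applies to it.

In the limit tree, let $\nu_g$ be the intensity on $[0,1]$ of the arrival times of those members of a trap's cloud that have $I_g=1$. Let $H$ be the union of a particle's stays at traps with $u>\delta$. The stays are disjoint and the clouds are independent Poisson processes. Therefore

$$\nu_0(ds)=a\gamma\int_0^KP(\sigma(r)\in ds)\,dr,\qquad 
\nu_{g+1}(ds)=a\gamma\int_0^KE\big[e^{-\nu_g(H\cap[0,s])};\,\sigma(r)\in ds\big]\,dr.\tag{10}$$

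The corresponding bounds on $\tilde c_B/\beta$ and $\tilde c_A$, upper or lower according to the parity of $g$, converge to

$$E\big[e^{-\nu_g(H\cap[0,1])};\,\sigma(K)>1\big]\qquad\text{and}\qquad e^{-\mu\,\nu_g([0,1])}.\tag{11}$$

Now let $\delta\to0$ and then $K\to\infty$. The clock $\sigma$ has no drift, so $H$ increases to a set of full Lebesgue measure. By (8), every $\nu_g$ is dominated by $a\kappa\,d(s^\alpha)$.

Dominated convergence in (10) shows, by induction on $g$, that $\nu_g$ converges in total variation to $f_g(x)\,dx$ in the variable $x=a\kappa s^\alpha$. Here

$$f_0=1,\qquad f_{g+1}(x)=\exp\Big(-\int_0^xf_g(y)\,dy\Big).$$

The function $f(x)=1/(1+x)$ is a fixed point of this iteration. Since $|f_{g+1}-f|(x)\le\int_0^x|f_g-f|$, we have $|f_g-f|(x)\le x^g/g!$.

As $g\to\infty$, the upper and lower bounds in (11) therefore meet. Together with (7), this proves

$$\frac{c_B(t)}{b}\to\frac1{1+\kappa a},\qquad c_A(t)\to(1+\kappa a)^{-\mu}\qquad\text{when } t\to\infty,\ \ bt^\alpha\to a\in(0,\infty).\tag{12}$$

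## 4. Long-time kinetics at arbitrary concentration

At fixed $b$ the tree argument does not apply directly. We instead compare a dense system with a dilute one.

Attach the randomness to the sites. Site $x$ rings at rate $1/\tau_x$, and each ring produces an arrow to a random neighbor, which any particle at $x$ follows. An arrow into $z$ is reactive with probability $q(z)$.

This construction shows that $c_B$ increases with $b$ and $c_A$ decreases with $b$. Both decrease with $t$. Moreover, if two translation-invariant configurations $\xi,\xi'$ follow the same arrows, the density of $\xi\setminus\xi'$ cannot increase.

Write $\bar c(t)$ for $c_B(t)$ at $b=1$, and keep the notation $L=t^\alpha$.

**Lemma 6.** *For each $\varepsilon>0$ there is $\delta>0$ with the following property. For $b=1$ and large $t$, there is a time $t'\in[t,2t]$ at which the density of particles on sites with $\tau\le\delta t$ is at most $\varepsilon\bar c(t)+o(t^{-\alpha})$.*

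*Proof.* For a given landscape, let $\varphi$ be the expected fraction of $[0,t]$ that a walker started at $0$ spends on such sites. Follow the particles present at time $t$ and use translation invariance. The density in question, averaged over $[t,2t]$, is then at most $\varepsilon\bar c(t)+P(\varphi>\varepsilon)$. It remains to show that $P(\varphi>\varepsilon)=o(1/L)$.

Let $M=\lceil KL\rceil$, and let $G_M(z)\le1/\gamma$ be the expected number of visits to $z$ among $S_0,\dots,S_{M-1}$. For $d\ge3$,

$$\sum_zG_M(z)^2=\sum_{i,j<M}P(S_{i+j}=0)\le C\sqrt M.\tag{13}$$

Separate the trajectories that make $M$ jumps by time $t$ from the others. This gives $\varphi\le V+W$, with

$$V=E_0\big[(1-e^{-1})^{\#\{\text{distinct path sites with }\tau>t\}}\big],\qquad W=\frac1t\sum_zG_M(z)\,\tau_z\,\mathbf 1_{\{\tau_z\le\delta t\}},$$

where $E_0$ averages over the walk only. Lemma 1 gives $EV\le C/K$. We fix $K$ so that $EV\le\varepsilon/4$.

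The variable $V$ is a decreasing function of the independent indicators $\omega_z=\mathbf 1_{\{\tau_z>t\}}$, whose mean is $\rho\le C/L$. Changing $\omega_z$ changes $V$ by at most $G_M(z)$. Revealing the indicators one at a time produces martingale increments $g_z(\rho-\omega_z)$, with $g_z$ predictable and $0\le g_z\le G_M(z)$.

For $\lambda>0$, the conditional exponential moment of such an increment is at most $\exp(\lambda^2\rho\,G_M(z)^2/2)$. Chernoff's bound and (13) give

$$P(V>\varepsilon/2)\le e^{-c\sqrt L}.$$

The variable $W$ is a sum of independent terms lying in $[0,\delta/\gamma]$. Its mean is at most $CK\delta^{1-\alpha}$, which is below $\varepsilon/4$ for small $\delta$. By (2) and (13), its variance is $O(L^{-1/2})$.

Bennett's inequality [16] states that a sum of independent centered terms bounded above by $m$, with total variance $v$, exceeds $x$ with probability at most $(ev/mx)^{x/m}$. Hence

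$$P(W>\varepsilon/2)\le(CL^{-1/2})^{\varepsilon\gamma/4\delta}.$$

This is $o(1/L)$ once $\delta<\varepsilon\gamma/8$. ∎

Each deep site holds at most one particle. Lemma 6 with $\varepsilon=1/4$ therefore gives $\bar c(2t)\le\bar c(t)/4+Ct^{-\alpha}$. Since $2^\alpha/4<1$, iteration shows that $t^\alpha\bar c(t)$ is bounded. We now sharpen this to

$$\limsup_{t\to\infty}t^\alpha\bar c(t)\le1/\kappa.\tag{14}$$

Fix $\zeta\in(0,1/4)$. Apply Lemma 6 at time $\zeta t$, with $\varepsilon$ small enough, and use the bound just obtained. We get a constant $\delta_1>0$ and a time $t'\in[\zeta t,2\zeta t]$ with the following property. The configuration $\xi$ of the full system at time $t'$ has density at most $(\zeta+o(1))t^{-\alpha}$ outside $D=\{\tau>\delta_1t\}$.

In the same landscape, let $\xi'$ be the configuration at time $st$ of a dilute system with $b=at^{-\alpha}$. A site of $D$ can be empty in $\xi'$ only if it has never been occupied, or if it has rung.

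The first event does not depend on the depth of that site. By (12) and case a of Section 1, its probability is at most $(1+\kappa as^\alpha)^{-1}+o(1)$. The second event has probability at most $s/\delta_1$. The density of $D\setminus\xi'$ is thus at most

$$p\,(\delta_1t)^{-\alpha}\big[(1+\kappa as^\alpha)^{-1}+s/\delta_1+o(1)\big].$$

Choose $s$ small and then $a$ large, so that this is below $\zeta t^{-\alpha}$. Now drive $\xi$ and $\xi'$ by the same arrows for a time $t-t'$. The dilute system has then run for at least $(1-2\zeta)t$. By (12),

$$\limsup_{t\to\infty} t^\alpha\bar c(t)\le\frac{a}{1+\kappa a(1-2\zeta)^\alpha}+2\zeta\le\frac1{\kappa(1-2\zeta)^\alpha}+2\zeta .$$

Letting $\zeta\to0$ proves (14).

*Proof of the theorem.* It suffices to treat sequences along which $bt^\alpha\to a\in[0,\infty]$.

If $0<a<\infty$, then $t\to\infty$ and the claim is (12).

If $a=0$, then $b\to0$. Compare with the later time $(a'/b)^{1/\alpha}$, apply (12), and let $a'\to0$. This gives $c_B/b\to1$ and $c_A\to1$.

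If $a=\infty$, then $t\to\infty$. Compare with the smaller concentration $a't^{-\alpha}$, apply (12), and let $a'\to\infty$. This gives $c_A\to0$ and $\liminf t^\alpha c_B\ge1/\kappa$. The matching upper bound is (14). ∎

## 5. Application to recombination and target reactions

### 5.1 Recombination in a glass

For every initial concentration, (4) gives

$$c_B(t)\sim p\,\Gamma(1+\alpha)^2\,\Gamma(1-\alpha)\,\gamma^{-\alpha}\,t^{-\alpha}.\tag{15}$$

The mean-field theory of [5] has the same form with $1$ in place of $\gamma^{-\alpha}$. The continuous-time random walk estimate used there has $\gamma^{-1}$. Neither amplitude is exact for frozen traps. A returning particle finds the same depth again, which lengthens its stay by the factor $1/\gamma$.

For $d=3$ ($\gamma\approx0.6595$), $\alpha=1/2$ and $p=1$, the amplitudes are as follows.

| Treatment | Amplitude of $t^{-1/2}$ |
|---|---|
| Mean field [5] | 1.392 |
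| Continuous-time random walk [4,5] | 2.111 |
| Equation (15) | 1.714 |

The simulations published in [5, note 22] give $1.683(2)$ when the exponent is set to $1/2$. Those authors caution that the fitted amplitude is sensitive to the exponent.

By Lemmas 1, 4 and 5 and equation (8), $\kappa t^\alpha$ is asymptotically the mean number of distinct sites visited by one walker in the frozen landscape. Equation (4) thus proves, for this model, the rule of [3,4] that $1/c_B$ grows as that number.

### 5.2 Annihilation

For $B+B\to0$ we use the standard parity relation [17]. A site is occupied when an odd number of the $J$ arrow paths ending there started from occupied sites. This has probability $\tfrac12E[1-(1-2b)^J]$.

For $b\le1/2$, that is half the coalescing density at initial concentration $2b$. The annihilating density therefore obeys (4) with $\kappa$ replaced by $2\kappa$.

### 5.3 Origin of the gamma distribution

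Let $Z_t$ be the number of sites whose arrow path makes a reactive jump by time $t$. These sites form the catchment basin of $A$, and

$$c_A(t)=E(1-b)^{Z_t}.$$

Take $1-b=e^{-a/t^\alpha}$. Then (12) reads $Ee^{-aZ_t/t^\alpha}\to(1+\kappa a)^{-\mu}$ for all $a>0$. By the continuity theorem for Laplace transforms, $Z_t/(\mu\kappa t^\alpha)$ converges in law to a variable with density

$$g_\mu(\lambda)=\frac{\mu}{\Gamma(\mu)}(\mu\lambda)^{\mu-1}e^{-\mu\lambda},\qquad \mu=\frac1{n-1}.$$

This is the mixing density chosen in [1]. Here it is derived, as the law of the size of the basin. Sawyer [18] found a gamma limit of shape $2$ for cluster sizes on a homogeneous lattice.

## 6. Discussion

The $(n,\alpha)$ function has been obtained from nearest-neighbor Arrhenius hopping, with an exponential tail of trap energies as the only hypothesis on the disorder. In this model its two exponents have separate origins. The landscape fixes $\alpha$, through the slow exploration of new sites. The competition between recombination and attack on the substrate fixes $n$.

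Equation (6) makes three predictions that can be checked against fitted parameters. The exponent $\alpha$ is proportional to $T$. The order $n$ depends on the size and reactivity of the target but not on the landscape. The characteristic time scales as $b^{-1/\alpha}$.

The theorem has limits. It covers $d\ge3$ and $k_BT<E_0$, and it gives no rate of convergence. The error in (5) is absolute. The tail $t^{-\alpha/(n-1)}$ of the substrate is therefore established for the dilute scaling function, but not as $t\to\infty$ at fixed $b$. For the mobile species, (4) holds with a relative error and gives the tail at every concentration.

## References

[1] F. Brouers, O. Sotolongo-Costa, Physica A 368 (2006) 165; arXiv:cond-mat/0508449.

[2] K. Weron, M. Kotulski, J. Stat. Phys. 88 (1997) 1241; reviewed in A. Stanislavsky, K. Weron, arXiv:1703.06138.

[3] R. Kopelman, Science 241 (1988) 1620.

[4] A. Blumen, J. Klafter, G. Zumofen, in *Optical Spectroscopy of Glasses*, ed. I. Zschokke, Reidel, 1986.

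[5] I. M. Sokolov, S. B. Yuste, J. J. Ruiz-Lorenzo, K. Lindenberg, Phys. Rev. E 79 (2009) 051113; arXiv:0811.4131.

[6] S. Krishnamurthy, R. Rajesh, O. Zaboronski, Phys. Rev. E 68 (2003) 046103.

[7] E. Abad, S. B. Yuste, K. Lindenberg, Phys. Rev. E 86 (2012) 061120.

[8] M. Bramson, D. Griffeath, Z. Wahrsch. Verw. Gebiete 53 (1980) 183.

[9] J. van den Berg, H. Kesten, Ann. Probab. 28 (2000) 303.

[10] J. Hermon, S. Li, D. Yao, L. Zhang, Ann. Probab. 50 (2022); arXiv:2105.11585.

[11] J.-P. Bouchaud, J. Phys. I France 2 (1992) 1705.

[12] G. Ben Arous, J. Černý, Ann. Probab. 35 (2007) 2356; L. R. Fontes, P. Mathieu, arXiv:1010.5418.

[13] A. Chiarini, S. Floreani, F. Sau, arXiv:2302.10156.

[14] D. Aldous, J. M. Steele, in *Probability on Discrete Structures*, Springer, 2004.

[15] A. Dvoretzky, P. Erdős, Proc. Second Berkeley Symposium (1951) 353; P. Erdős, S. J. Taylor, Acta Math. Acad. Sci. Hungar. 11 (1960) 137.

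[16] G. Bennett, J. Amer. Statist. Assoc. 57 (1962) 33.

[17] R. Arratia, Ann. Probab. 9 (1981) 909.

[18] S. Sawyer, Ann. Probab. 7 (1979) 482.
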